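# Powers' binary shifts: classification up to cocycle conjugacy and the range of the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Powers' binary shifts up to cocycle conjugacy, both on the hyperfinite II₁ factor and on the CAR algebra. There are exactly $2^{k-2}$ classes of commutant index $k<\infty$. All shifts of infinite commutant index form a single class, which answers two questions of Price. More generally, we classify the irreducible endomorphisms of finite index $>1$ that send words to words in a nondegenerate spin system of prime characteristic. We also show that the Connes–Størmer entropies of binary shifts fill the interval $[0,\frac12\log2]$.

## 1. Introduction

Arveson and Price [AP] showed that every nondegenerate spin system generates the CAR algebra. Their work generalizes results on translation-invariant systems, where the main problem is to classify the translation itself.

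A *bitstream* is a sequence $a:\mathbb Z\to\mathbb F_2$ with $a_0=0$ and $a_{-j}=a_j$. Consider self-adjoint unitaries $u_0,u_1,\dots$ with
$$u_iu_j=(-1)^{a_{j-i}}u_ju_i .$$
If $a$ is not periodic, they generate the CAR algebra and, in the tracial representation, the hyperfinite II₁ factor $R$ [P1, PP]. The *binary shift* $\sigma_a(u_i)=u_{i+1}$ is an endomorphism of Jones index 2. Its *commutant index* is the least $k\le\infty$ with $\sigma_a^k(R)'\cap R\ne\mathbb C$. Endomorphisms $\alpha,\beta$ are *cocycle conjugate* if $\gamma\alpha\gamma^{-1}=\operatorname{Ad}y\circ\beta$ for an isomorphism $\gamma$ and a unitary $y$.

### Previous results

Powers [Po] proved that distinct bitstreams give non-conjugate shifts, and raised the problem of cocycle conjugacy. The best results I know are these.

- Bures and Yin [BY] (see also [ENWY]) showed that the commutant index $k$ is finite exactly when $a$ is eventually periodic. Then $\sigma_a^k(R)'\cap R$ is generated by one word $z$. The *derived bitstream* $b$, defined by $z\sigma_a^j(z)=(-1)^{b_j}\sigma_a^j(z)z$, is a cocycle conjugacy invariant.
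- Price proved that all shifts of commutant index 2 are cocycle conjugate [P2]. For other finite indices he obtained a partial result under a hypothesis on Toeplitz nullities [P3].
- Price [P5] proved that each binary shift is cocycle conjugate to at least countably many others. He asked whether some shift of infinite commutant index is cocycle conjugate to uncountably many, and whether any two such shifts are cocycle conjugate.

Popa [Pop] and Tomatsu [T] give general von Neumann algebraic classification theorems in terms of amenable standard invariants or tensor categories. Applying them would require identifying those invariants, and would not give the C\*-algebraic statements below. We do not use them.

The Connes–Størmer entropy satisfies $H(\sigma_a)\le\frac12\log2$. Equality holds for eventually periodic bitstreams and in other cases [Ch, P4, GS], and there are examples of entropy $0$ [NST]. See [St] and [NS, Ch. 12]. To my knowledge no other value was known.

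### New results

**Theorem A.** *For two binary shifts the following are equivalent.*

1. *They are cocycle conjugate on $R$.*
2. *For each $\varepsilon>0$ they are cocycle conjugate on the CAR algebra, with $\|y-1\|<\varepsilon$.*
3. *Both have infinite commutant index, or both have finite commutant index and their derived bitstreams agree.*

*There is exactly one class of infinite commutant index. For $2\le k<\infty$ there are exactly $2^{k-2}$ classes of commutant index $k$. They are represented by the bitstreams with $a_{k-1}=1$ and $a_j=0$ for $j\ge k$.*

**Theorem B.** *For each $\theta\in[0,\frac12]$ there is a binary shift of infinite commutant index with entropy $\theta\log2$.*

Theorem A is a case of a theorem on general spin systems. Fix a prime $p$, and put $\mathbb F=\mathbb F_p$ and $\zeta=e^{2\pi i/p}$. Let $V$ be an $\mathbb F$-vector space of countably infinite dimension with a nondegenerate alternating form $\omega$. The $*$-algebra $\mathcal A(V)$ has a basis of unitary *words* $w_x$, $x\in V$, with
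$$w_0=w_x^p=1,\qquad w_xw_{x'}\in\mathbb Tw_{x+x'},\qquad w_xw_{x'}=\zeta^{\omega(x,x')}w_{x'}w_x .$$
Its trace is $\tau(w_x)=\delta_{x,0}$. Its norm closure $A(V)$ is the UHF algebra of type $p^\infty$ [AP]. Its tracial weak closure is denoted $R(V)$.

A unital $*$-homomorphism is *Clifford* if it maps each $w_x$ to a multiple of a word $w_{Tx}$. Its *linear part* $T$ is linear and preserves the forms. A Clifford endomorphism $\alpha$ with linear part $s$ extends to $A(V)$ and $R(V)$. Its Jones index is $p^d$, where $d=\dim V/sV$. Put
$$D_n=(s^nV)^\perp,\qquad D=\bigcup_nD_n .$$
The *derived module* of $\alpha$ is $(D,(D_n),s|_D,\omega|_D)$.

**Theorem C.** *Let $\alpha,\beta$ be Clifford endomorphisms of $\mathcal A(V),\mathcal A(V')$ of finite index greater than 1. Consider the following conditions.*

- (a) *They have the same index and isomorphic derived modules.*
- (b) *For each $\varepsilon>0$ there are a $*$-isomorphism $\gamma:\mathcal A(V)\to\mathcal A(V')$ and a unitary $y\in A(V')$ with $\|y-1\|<\varepsilon$ and $\gamma\alpha\gamma^{-1}=\operatorname{Ad}y\circ\beta$.*
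- (c) *Their extensions to $R(V)$ and $R(V')$ are cocycle conjugate.*

*Then (a)⇒(b)⇒(c). If $\alpha$ is irreducible, meaning $\alpha(R(V))'\cap R(V)=\mathbb C$, all three are equivalent.*

The implication (b)⇒(c) follows from uniqueness of the trace. For (a)⇒(b) we identify the $s$-adic completions of $V$ and $V'$. Clifford maps that approximate this identification intertwine $\alpha$ and $\beta$ on finite sets, up to unitaries in the range of a high power of $\beta$. Such unitaries can be shifted backwards many times, so a Rokhlin argument applies although $\beta$ is not invertible.

## 2. Preliminaries

Write $\mathcal A=\mathcal A(V)$ and $\mathcal B=\mathcal A(V')$. We use $s$ and $\omega$ on both spaces, and mark other objects belonging to $V'$ by primes. For a subspace $E$, let $\mathcal A(E)$ be the span of the $w_x$ with $x\in E$. We use four facts.

**(F1)** In a nondegenerate space, every finite-dimensional subspace lies in a finite-dimensional nondegenerate subspace $G$, and $\mathcal A(G)$ is a full matrix algebra [AP, Lemma 2.2 and Theorem B].

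**(F2)** Suppose $(x_i)$ is a basis of $E$, and $v_i\in\mathbb Tw_{x_i}$ satisfy $v_i^p=1$. Then $\mathcal A(E)$ is the universal $*$-algebra generated by unitaries $v_i$ with these orders and commutation relations. Indeed, the ordered monomials form a basis.

**(F3)** Since $s$ preserves the nondegenerate form $\omega$, it is injective, and
$$D_0=0,\qquad D_n\subset D_{n+1},\qquad D_n\cap s^nV=0,\qquad sx\in D_{n+1}\iff x\in D_n .$$
In particular $\dim D_n\le dn$. Comparing Fourier coefficients gives $\alpha^n(R(V))'\cap R(V)=\mathcal A(D_n)$.

**(F4)** Let $K\supset D_n$ be finite-dimensional. Every functional on $K$ vanishing on $D_n$ equals $\omega(\cdot,u)$ for infinitely many $u\in s^nV$. Indeed, the image of $s^nV\to(K/D_n)^*$ annihilates no nonzero vector, so the map is onto. Its kernel is infinite-dimensional.

**Lemma 1.** *The numbers $\dim D_n/D_{n-1}$ are nondecreasing and at most $d$. With $t$ acting as $s$, the space $D$ is a free $\mathbb F[t]$-module of finite rank. Any module basis is linearly independent modulo $sV$.*

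*Proof.* By (F3), $s$ induces injections $D_n/D_{n-1}\to D_{n+1}/D_n$. So the dimensions are nondecreasing, and $\dim D_n\le dn$ bounds them by $d$. The injections are eventually bijective, so $D$ is finitely generated.

If $z\in D_n\setminus D_{n-1}$ and $q$ has degree $j\ge0$, then $q(s)z\notin D_{n+j-1}$. Thus $D$ is torsion-free, hence free. Finally $D\cap sV=sD$ by (F3). ∎

## 3. Local models of the conjugacy

In Sections 3–5 assume (a), and let $r:D\to D'$ be an isomorphism of derived modules. Fix a module basis $z_1,\dots,z_m$ of $D$, where $m=0$ is allowed. By (F2), the rule $\alpha^j(w_{z_i})\mapsto\beta^j(w_{rz_i})$ defines a Clifford isomorphism
$$\rho:\mathcal A(D)\to\mathcal A(D'),\qquad \rho\alpha=\beta\rho,$$
with linear part $r$.

Put $O=\mathbb F[[t]]$ and $\hat V=\varprojlim V/s^nV$. This is a compact free $O$-module of rank $d$: any lift of a basis of $V/sV$ is an $O$-basis. Write $\hat x$ for the image of $x\in V$. For $z\in D_n$, the functional $\omega(z,\cdot)$ factors through $V/s^nV$, so it is defined on $\hat V$.

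**Lemma 2.** *There is an $O$-module isomorphism $\kappa:\hat V\to\hat V'$ such that*
$$\kappa\hat z=\widehat{rz},\qquad \omega(rz,\kappa\xi)=\omega(z,\xi)\qquad(z\in D,\ \xi\in\hat V).$$

*Proof.* Choose $k$ with all $z_i\in D_k$. Define $\Psi:\hat V\to O^m$ by
$$\Psi(\xi)_i=\sum_{j\ge0}\omega(s^jz_i,t^k\xi)\,t^j .$$
This map is continuous. It commutes with $t$ because $\omega(z_i,t^{k+1}\xi)=0$, so it is $O$-linear. Define $\Psi'$ in the same way from the $rz_i$.

Identify $O^m$ with $D^*$ using the basis $(s^jz_i)$. By (F4) and compactness, the image of $\Psi$ is the annihilator $L$ of $D_k$. Since $rD_k=D'_k$, the image of $\Psi'$ is also $L$. Moreover $\Psi(\hat z_i)=\Psi'(\widehat{rz_i})$.

By Lemma 1, $\hat V=P\oplus Q$ and $\hat V'=P'\oplus Q'$, where $P,P'$ have bases $(\hat z_i),(\widehat{rz_i})$ and $Q,Q'$ are free of rank $d-m$. Both $Q$ and $Q'$ map onto
$$C=L/\Psi(P)=L/\Psi'(P').$$
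Fix a minimal generating set of $C$. Lifts of it to $Q$ are independent modulo $tQ$, so they extend to a basis. After subtracting combinations of the lifts, the other basis vectors map to $0$ in $C$. Do the same in $Q'$. Matching the two bases gives an isomorphism $h:Q\to Q'$ with $(\Psi'h-\Psi)(Q)\subset\Psi'(P')$.

Since $Q$ is free, $\Psi'h-\Psi|_Q=\Psi'l$ for some $O$-linear $l:Q\to P'$. Define $\kappa\hat z_i=\widehat{rz_i}$ and $\kappa|_Q=h-l$. Then $\kappa$ is an isomorphism and $\Psi'\kappa=\Psi$. The last identity gives the claim about $\omega$, because $\omega(z,\xi)=\omega(s^kz,t^k\xi)$. ∎

For $N\ge1$, an *$N$-chart* is a Clifford homomorphism $f:\mathcal A\to\mathcal B$, with linear part $T$, such that
$$f=\rho\ \text{ on }\mathcal A(D_N),\qquad \widehat{Tx}\equiv\kappa\hat x\pmod{t^N}\quad(x\in V).$$
Charts from $\mathcal B$ to $\mathcal A$ are defined using $\rho^{-1}$ and $\kappa^{-1}$. Everything below is symmetric in the two algebras. An $N'$-chart is an $N$-chart whenever $N'\ge N$.

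**Lemma 3.** *$N$-charts exist for every $N$.*

*Proof.* Start with $T=r$ on $D_N$ and extend one basis vector at a time. Suppose $T$ is defined on a finite-dimensional $E\supset D_N$, where it is injective, preserves $\omega$ and satisfies the congruence. Given $x\notin E$, choose $x_0\in V'$ with $\hat x_0\equiv\kappa\hat x\pmod{t^N}$.

The functional
$$Te\longmapsto\omega(e,x)-\omega(Te,x_0)$$
on $TE$ vanishes on $D'_N$ by Lemma 2. By (F4) it equals $\omega(\cdot,u)$ for some $u\in s^NV'$ with $x_0+u$ outside the finite set $TE$. Put $Tx=x_0+u$. This preserves all three properties.

Finally, (F2) lifts $T$ to a homomorphism extending $\rho|_{\mathcal A(D_N)}$. ∎

For homomorphisms $\varphi,\psi$ into $\mathcal B$, write $\varphi\sim_N\psi$ if on each finite set we have $\operatorname{Ad}v\circ\varphi=\psi$ for some unitary $v\in\beta^N(\mathcal B)$. For maps into $\mathcal A$, use $\alpha^N(\mathcal A)$.

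**Lemma 4.** *Let $\varphi,\psi$ be Clifford homomorphisms into $\mathcal B$ whose linear parts $S,T$ agree modulo $s^NV'$. Suppose $\varphi(w_x)=\psi(w_x)$ whenever $Sx\in D'_N$ or $Tx\in D'_N$. Then $\varphi\sim_N\psi$.*

*Proof.* Let $E$ be a finite-dimensional subspace of the domain. By (F1), choose a finite-dimensional nondegenerate $G\subset s^NV'$ containing $(S-T)E$. Take it so large that each vector of $SE\cup TE$ orthogonal to $G$ lies in $D'_N$.

We have $V'=G\oplus G^\perp$. For $x\in E$, the vectors $Sx$ and $Tx$ have the same component $x^\circ$ in $G^\perp$. Hence
$$\varphi(w_x)=a_xw_{x^\circ},\qquad \psi(w_x)=b_xw_{x^\circ},$$
where $a_x,b_x$ are multiples of words in the matrix algebra $\mathcal A(G)$. The $w_{x^\circ}$ commute with $\mathcal A(G)$. So $a$ and $b$ are projective unitary representations of the finite group $E$ with the same multiplier.

If $\tau(a_x)\neq0$ or $\tau(b_x)\neq0$, then $Sx$ or $Tx$ lies in $G^\perp$, hence in $D'_N$, and so $a_x=b_x$. Thus $a$ and $b$ have the same character. They are therefore conjugate by a unitary in $\mathcal A(G)\subset\beta^N(\mathcal B)$. This unitary conjugates $\varphi$ to $\psi$ on $\mathcal A(E)$. ∎

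**Lemma 5.** *If $f:\mathcal A\to\mathcal B$ and $g:\mathcal B\to\mathcal A$ are $N$-charts, then*
$$f(\alpha^N\mathcal A)\subset\beta^N\mathcal B,\qquad \beta f\sim_Nf\alpha,\qquad gf\sim_N\mathrm{id}.$$

*Proof.* Let $T,T'$ be the linear parts, which are injective. The congruences give $T(s^NV)\subset s^NV'$. They also give $sT\equiv Ts$ modulo $s^NV'$ and $T'T\equiv\mathrm{id}$ modulo $s^NV$.

For $j\le N$ we have $T^{-1}D'_j=D_j$. By (F3), each of the conditions $sTx\in D'_N$ and $Tsx\in D'_N$ is equivalent to $x\in D_{N-1}$. For such $x$,
$$\beta f(w_x)=\beta\rho(w_x)=\rho\alpha(w_x)=f\alpha(w_x).$$
Similarly, $T'Tx\in D_N$ exactly when $x\in D_N$, and then $gf(w_x)=w_x$. Apply Lemma 4 in both cases. ∎

## 4. Rokhlin towers and stability

We first place long pieces of the tensor shift inside $(\mathcal A,\alpha)$.

**Lemma 6.** *Given a finite-dimensional $E\subset V$ and $L\ge1$, there are $x,x'\in V$ such that, for $0\le i,j\le L$:*

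1. *$s^ix$ and $s^ix'$ are orthogonal to $E$, and $\omega(s^ix,s^jx')=\delta_{ij}$;*
2. *$\omega(s^ix,s^jx)=\omega(s^ix',s^jx')=0$.*

*Proof.* We first arrange (1). Put $K=D_L+E+sE+\dots+s^LE$ and choose $e\notin sV$. The vectors $s^je$ are linearly independent. So the finitely many conditions $s^ix\perp E$ have solutions $x=q(s)e$ with $\deg q$ arbitrarily large. Take $\deg q$ larger than the degree of every $q_1$ with $q_1(s)e\in K$. Then $x,sx,\dots,s^{2L}x$ are independent modulo $K$.

By (F4) there is $x'$ with $\omega(K,s^Lx')=0$ and $\omega(s^ix,s^Lx')=\delta_{iL}$ for $0\le i\le2L$. Since $s$ preserves $\omega$, this gives (1).

Repeat the construction, each time adding to $E$ the vectors $s^ix,s^ix'$ ($0\le i\le L$) already obtained. By the pigeonhole principle, there are $2p-1$ of the resulting pairs $(x_l,x'_l)$ for which the two matrices $(\omega(s^ix_l,s^jx_l))_{i,j\le L}$ and $(\omega(s^ix'_l,s^jx'_l))_{i,j\le L}$ do not depend on $l$. Put
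$$x=x_1+\dots+x_p,\qquad x'=x'_p+\dots+x'_{2p-1}.$$
Condition (1) holds because the sums share exactly one index. Condition (2) holds because $p=0$ in $\mathbb F$. ∎

Kishimoto [K, Theorem 1.3] proved that an automorphism of a UHF algebra has the Rokhlin property if no nonzero power becomes inner in the tracial representation. This applies to the shift $\mathsf S$ on $\bigotimes_{\mathbb Z}M_p$; the case $p=2$ is in [BKRS]. We use the following consequence.

> For each $n$ there are heights $h_1,\dots,h_l\ge n$ such that, for every $\delta>0$, there are projections $e_{i,j}$, with $1\le i\le l$ and $j\in\mathbb Z/h_i$, that sum to $1$ and satisfy $\|\mathsf S(e_{i,j})-e_{i,j+1}\|<\delta$.

**Lemma 7.** *With the same heights, such projections exist for $\alpha$ in $\mathcal A$. They can be chosen to commute with any given finite subset of $\mathcal A$.*

*Proof.* After a small perturbation and a translation, Kishimoto's projections lie in $\bigotimes_{j=0}^{L-1}M_p$ for some $L$. Put the finite set inside $\mathcal A(E)$ and apply Lemma 6. The words $w_x,w_{x'}$ generate a copy $M$ of $M_p$. The algebras $M,\alpha(M),\dots,\alpha^L(M)$ commute with each other and with $\mathcal A(E)$. This gives a unital embedding of $\bigotimes_{j=0}^LM_p$ that intertwines $\mathsf S$ and $\alpha$ on the first $L$ factors. Take the images of the projections. ∎

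The next lemma adapts the stability argument of Connes and of Herman and Ocneanu [HO], running it backwards in time.

**Lemma 8.** *Given $\varepsilon>0$, the following holds for all sufficiently large $N$. Let $X\subset\mathcal A$ be any finite set. Let $y\in\alpha^N(\mathcal A)$ be a unitary commuting with $\alpha^j(X)$ for $1\le j\le N$. Then there is a unitary $U\in\mathcal A$ commuting with $X$ such that $\|Uy\,\alpha(U)^*-1\|<\varepsilon$.*

*Proof.* Choose $n$ with $\pi/n<\varepsilon/2$, take the heights $h_i\ge n$ above, and let $N\ge2\max h_i$. For $1\le j\le N$, the unitary $y^{(j)}=\alpha^{-j}(y)$ is defined and commutes with $X$.

Fix a height $h=h_i$. Put
$$b_j=y^{(h-j)}\cdots y^{(1)}\quad(0\le j<h),\qquad b_h=1,\qquad q=y^{(2h)}\cdots y^{(h+1)} .$$
Then $\alpha(b_j)=b_{j+1}y$ for $j<h$, and $\alpha^h(q)=b_0$. Also $\alpha^j(q)$ commutes with $X$ for $0\le j\le h$.

The algebra $C^*(q)$ is finite-dimensional, so $q=e^H$ with $H=-H^*\in C^*(q)$ and $\|H\|\le\pi$. Put
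$$v_{i,j}=\exp\!\big(\tfrac jh\alpha^j(H)\big)\,b_j\qquad(0\le j\le h).$$
These unitaries lie in $\mathcal A$ and commute with $X$. They satisfy
$$v_{i,h}=b_0=v_{i,0},\qquad \|\alpha(v_{i,j})-v_{i,j+1}y\|\le\pi/h\quad(0\le j<h).$$

Take projections from Lemma 7 commuting with $X$, with $y$, and with all $v_{i,j}$ and $\alpha(v_{i,j})$. Then $U=\sum_{i,j}v_{i,j}e_{i,j}$ is a unitary commuting with $X$, and
$$\alpha(U)-Uy=\sum_{i,j}\alpha(v_{i,j})\big(\alpha(e_{i,j})-e_{i,j+1}\big)+\sum_{i,j}\big(\alpha(v_{i,j})-v_{i,j+1}y\big)e_{i,j+1}.$$
The first sum has norm at most $\delta\sum h_i$. The second is block diagonal and has norm at most $\pi/n$. Take $\delta$ small. ∎

## 5. Proof of (a)⇒(b)

We use an intertwining argument in the style of Elliott and Evans–Kishimoto [EK], keeping track of cocycles as in [Sz].

Let $\mathcal A_n$ be $\mathcal A$ for even $n$ and $\mathcal B$ for odd $n$. Write $\sigma$ for whichever of $\alpha,\beta$ applies, and put $X^{[N]}=\bigcup_{j=0}^N\sigma^j(X)$. Let $\varepsilon_n=2^{-n-2}\varepsilon$. Choose increasing integers $N_n$ for which Lemma 8 holds with $\varepsilon_n$ in both algebras. Enumerate the words of each algebra.

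We construct finite sets $X_n\subset\mathcal A_n$, $N_n$-charts $f_n:\mathcal A_n\to\mathcal A_{n+1}$, and unitaries $u_n\in\mathcal A_{n+1}$ and $c_n\in\sigma^{N_n}(\mathcal A_{n+1})$, such that
$$\operatorname{Ad}c_n\circ\sigma f_n=f_n\sigma\quad\text{on }X_n^{[N_n]}. \tag{1}$$
Put $\varphi_n=\operatorname{Ad}u_n\circ f_n$ and $y_n=u_nc_n\sigma(u_n)^*$. Then (1) gives
$$\operatorname{Ad}y_n\circ\sigma\varphi_n=\varphi_n\sigma\quad\text{on }X_n. \tag{2}$$
We require that $X_{n+1}$ contain $X_{n-1}$, $\varphi_n(X_n)$, $y_n$ and the first $n$ words of $\mathcal A_{n+1}$. We also require
$$\varphi_{n+1}\varphi_n=\mathrm{id}\ \text{ on }X_n,\qquad \|\varphi_{n+1}(y_n)\,y_{n+1}-1\|<\varepsilon_n. \tag{3}$$

**Induction.** Start with $X_{-1}=X_0=\emptyset$, $u_0=c_0=1$ and any $N_0$-chart $f_0$. Given stage $n$, choose $X_{n+1}$ as required, and let $g=f_{n+1}$ be any $N_{n+1}$-chart. By Lemma 5 choose $c_{n+1}\in\sigma^{N_{n+1}}(\mathcal A_n)$ with
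$$\operatorname{Ad}c_{n+1}\circ\sigma g=g\sigma\quad\text{on }X_{n+1}^{[N_{n+1}]}\cup f_n\big(X_n^{[N_n]}\big)\cup\{u_n\}. \tag{4}$$

Put $\psi=gf_n$ and $c=g(c_n)c_{n+1}$. By Lemma 5, $c\in\sigma^{N_n}(\mathcal A_n)$. By (1) and (4), $\operatorname{Ad}c\circ\sigma\psi=\psi\sigma$ on $X_n^{[N_n]}$. Lemma 5 also gives a unitary $v\in\sigma^{N_n}(\mathcal A_n)$ with $\operatorname{Ad}v\circ\psi=\mathrm{id}$ on $X_n^{[N_n]}$.

For $a\in\sigma^j(X_n)$ with $0\le j<N_n$, we obtain
$$\operatorname{Ad}\big(vc\,\sigma(v)^*\big)(\sigma a)=\operatorname{Ad}(vc)(\sigma\psi a)=\operatorname{Ad}v(\psi\sigma a)=\sigma a .$$
So Lemma 8 applies to $vc\,\sigma(v)^*$. It gives a unitary $U$ commuting with $X_n$ such that $\|Uv\,c\,\sigma(Uv)^*-1\|<\varepsilon_n$.

Put $u_{n+1}=Uv\,g(u_n)^*$. Then $\varphi_{n+1}\varphi_n=\operatorname{Ad}(Uv)\circ\psi$, which is the identity on $X_n$. Using (4) at $u_n$,
$$\varphi_{n+1}(y_n)y_{n+1}=Uv\,g(c_n)\,g(\sigma u_n)^*c_{n+1}\,\sigma(gu_n)\,\sigma(Uv)^*=Uv\,c\,\sigma(Uv)^* .$$
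This proves (3) and completes the induction.

**The limit.** On $X_n$ we have $\varphi_{n+2}=\varphi_{n+2}\varphi_{n+1}\varphi_n=\varphi_n$. Hence $(\varphi_{2n})$ and $(\varphi_{2n+1})$ are eventually constant on each word. By (3), their limits are mutually inverse $*$-homomorphisms. Call the first limit $\gamma$.

Apply $\varphi_{n+2}$ to the inequality in (3). Since $y_n\in X_{n+1}$, this gives $\|y_n-\varphi_{n+2}(y_{n+1})^*\|<\varepsilon_n$. The next instance of (3) gives $\|y_{n+2}-\varphi_{n+2}(y_{n+1})^*\|<\varepsilon_{n+1}$. Therefore
$$\|y_{n+2}-y_n\|<\varepsilon_n+\varepsilon_{n+1}.$$
As $y_0=1$, the $y_{2n}$ converge in norm to a unitary $y$ with $\|y-1\|<\varepsilon$. Passing to the limit in (2) gives $\operatorname{Ad}y\circ\beta\gamma=\gamma\alpha$. ∎

## 6. The converse, and Theorem A

**Proof of (c)⇒(a) for irreducible $\alpha$.** We combine the derived shift of [BY] with the normalizer argument of [Po]. The index and irreducibility are cocycle conjugacy invariants. Write $M=R(V)$ and $M_1=R(V')$, and suppose $\gamma\alpha=\operatorname{Ad}y\circ\beta\gamma$. Put
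$$\gamma_0=\gamma,\qquad \gamma_n=\operatorname{Ad}\big(y\beta(y)\cdots\beta^{n-1}(y)\big)^*\circ\gamma .$$
Then $\gamma_n\alpha^j=\beta^j\gamma_{n-j}$ for $j\le n$. So $\gamma_n$ maps $\alpha^j(M)$ onto $\beta^j(M_1)$ for $j\le n$, and maps $\mathcal A(D_n)$ onto $\mathcal A(D'_n)$.

The map $\gamma_{n+1}=\operatorname{Ad}\beta^n(y^*)\circ\gamma_n$ agrees with $\gamma_n$ on $\mathcal A(D_n)$. We obtain a filtered isomorphism $\mathcal A(D)\to\mathcal A(D')$ intertwining $\alpha$ and $\beta$. It suffices to show that it is Clifford, since its linear part is then an isomorphism of derived modules.

*Claim.* If a unitary $v\in M_1$ normalizes $\beta^j(M_1)$ for $1\le j\le n$, then its Fourier support lies in one coset of $s^nV'$.

Each character $\chi$ of $V'/sV'$ defines an automorphism $\vartheta_\chi(w_x)=\chi(x)w_x$ fixing $\beta(M_1)$ pointwise. The unitary $v^*\vartheta_\chi(v)$ commutes with $\beta(M_1)$, so it is a scalar. Thus $v$ is a common eigenvector of the $\vartheta_\chi$, which means that $v=w_x\beta(v_1)$ for some $x$ and some unitary $v_1$. Words normalize every $\beta^j(M_1)$, so $v_1$ normalizes $\beta^j(M_1)$ for $j\le n-1$. The claim follows by induction.

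For $z\in D_n$, the claim applies to $\gamma_n(w_z)$. Its support also lies in $D'_n$. Since $D'_n\cap s^nV'=0$, the support is a single point. This completes the proof of Theorem C. ∎

**Proof of Theorem A.** Here $V=\mathbb F_2[t]$, $s$ is multiplication by $t$, $\omega(t^i,t^j)=a_{j-i}$ and $d=1$. A nonzero $z\in D_1$ would give $V=\mathbb F_2z\oplus sV$, and $z$ would then be orthogonal to $V$. So $D_1=0$, the shift is irreducible, and Theorem C applies.

Infinite commutant index means $D=0$, so these shifts form one class.

Suppose the commutant index is $k<\infty$. By Lemma 1 and (F3), $D_k=\{0,z\}$ and $D_{k+j}$ has basis $z,sz,\dots,s^jz$. So the derived module determines, and is determined by, $k$ and the sequence $b_j=\omega(z,s^jz)$.

Clearly $b_j=0$ for $j\ge k$. Since $D_{k-1}=0$, (F3) gives $z\notin sV$, and hence $s^{k-1}V=\mathbb F_2s^{k-1}z+s^kV$. As $z\notin D_{k-1}$, it follows that $b_{k-1}=1$. So $b$ determines $k$, and there are at most $2^{k-2}$ possibilities for $b$.

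Conversely, let $a_{k-1}=1$ and $a_j=0$ for $j\ge k$. A polynomial of degree $m$ pairs nontrivially with $t^{m+k-1}$ and trivially with all higher powers. Thus $\omega$ is nondegenerate, $D_{k-1}=0$ and $D_k=\{0,1\}$. The derived bitstream is therefore $a$ itself. ∎

## 7. Proof of Theorem B

Let $\tilde A$ be the C\*-algebra of the two-sided system $(u_j)_{j\in\mathbb Z}$, with shift $\sigma$ and words $w_g$, $g\in\mathbb F_2[t^{\pm1}]$. Let $B_I$ be generated by the $u_j$ with $j\in I$, and put $B_n=B_{[0,n)}$. By the Kolmogorov–Sinai theorem of [CS], the one-sided and two-sided shifts have the same entropy. It equals the entropy of $(\tilde A,\tau,\sigma)$ in the sense of [CNT].

Suppose that the $u_j$ with $j$ in a set of density $\theta$ commute. By monotonicity of the Connes–Størmer function and its value on commuting abelian algebras [CS],
$$H(\sigma)\ge\theta\log2. \tag{5}$$
For $\theta=\frac12$, take a bitstream that vanishes on the even integers and is not eventually periodic. Then (5) applies. The reverse inequality is the known bound, which holds because $B_n$ is a full matrix algebra for infinitely many $n$ [PP].

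From now on let $0\le\theta<\frac12$. Fix an irrational $\varrho$, write $\|\cdot\|$ for the distance to $\mathbb Z$, and put
$$Z=\{m\in\mathbb Z:\|m\varrho\|\le\theta\}.$$
Set $a_m=0$ for $m\in Z$. For positive $m\notin Z$, let the $a_m=a_{-m}$ be independent fair bits. (Fully random bitstreams are a known source of entropy zero [NS, Ch. 12].) Almost surely $a$ is not eventually periodic, so the commutant index is infinite.

The $u_j$ with $j\varrho\in[0,\theta]$ modulo 1 commute, so (5) holds. We prove that almost surely $H(\sigma)\le\theta\log2$.

### Step 1. The random signs

For $h=\sum h_kt^k\in\mathbb F_2[t^{\pm1}]$ and $m\ge1$, put
$$\epsilon_m=(-1)^{\sum_kh_ka_{m+k}} .$$
Let $\delta_m=1$ if $m+\operatorname{supp}h\subset Z$, and $\delta_m=0$ otherwise. Note that $\delta_m=1$ forces $\epsilon_m=1$. Put $\eta_m=(1-\delta_m)\epsilon_m$. Almost surely,
$$\frac1n\sum_{m=1}^n\eta_mz^m\longrightarrow0\qquad\text{for all }h\text{ and all }|z|=1. \tag{6}$$

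To see this, let $\operatorname{supp}h\subset[-M,M]$. For $m>M$, the $\eta_m$ have mean zero and are independent along each residue class modulo $2M+1$. Hoeffding's inequality and Borel–Cantelli show that the maximum modulus of the averages over the $n^2$-th roots of unity tends to $0$. The averages are $n$-Lipschitz in $z$, and there are countably many $h$. This proves (6).

Fix a bitstream satisfying (6).

### Step 2. Reduction to extreme couplings

Let $Y=\{1,\dots,r\}^{\mathbb Z}$, with coordinate partitions $\xi_j$. Let $\Lambda$ be a state on $\tilde A\otimes C(Y)$ with marginal $\mu$ on $Y$. For a finite clopen partition $\xi$ and a subalgebra $B\subset\tilde A$, put
$$I_\Lambda(\xi;B)=\sum_{C\in\xi}\mu(C)\,S\big(\mu(C)^{-1}\Lambda(\cdot\otimes1_C)|_B,\ \tau|_B\big),\qquad H_\Lambda(\xi|B)=H_\mu(\xi)-I_\Lambda(\xi;B).$$
Here $S$ is relative entropy, so $S(\tau(k\,\cdot),\tau)=\tau(k\log k)$.

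Since $\tilde A$ is nuclear, the theorem of Sauvageot and Thouvenot ([ST]; see [NS, Ch. 5]) gives
$$H(\sigma)=\sup\big\{h(\mu)-H_\Lambda(\xi_0|\tilde A)\big\}.$$
The supremum is over all $r$ and all shift-invariant $\Lambda$ with $\Lambda|_{\tilde A}=\tau$, and $h(\mu)$ is the classical entropy.

Put $\xi^n=\xi_0\vee\dots\vee\xi_{n-1}$ and $I_n(\Lambda)=I_\Lambda(\xi^n;B_n)$. For such $\Lambda$ and $n>2L$, strong subadditivity and invariance give
$$H_\Lambda(\xi^n|B_n)\le\sum_{j<n}H_\Lambda(\xi_j|B_n)\le(n-2L)\,H_\Lambda(\xi_0|B_{[-L,L]})+2L\log r .$$
Also $H_\mu(\xi^n)\ge nh(\mu)$. By martingale convergence of relative entropy, $H_\Lambda(\xi_0|B_{[-L,L]})\to H_\Lambda(\xi_0|\tilde A)$ as $L\to\infty$. Hence $h(\mu)-H_\Lambda(\xi_0|\tilde A)\le\liminf I_n(\Lambda)/n$. It therefore suffices to prove
$$\limsup_n I_n(\Lambda)/n\le\theta\log2. \tag{7}$$

Put $X=Y\times\mathbb R/\mathbb Z$ and $\mathfrak B=\tilde A\otimes C(X)$. Let $\Gamma$ be the automorphism given by the two shifts and rotation by $\varrho$. Tensoring with Lebesgue measure extends $\Lambda$ to a $\Gamma$-invariant state.

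On the state space of $\mathfrak B$, each $I_n/n$ is continuous and convex, with values in $[0,\log2]$. By Choquet's theorem, Jensen's inequality and Fatou's lemma, it suffices to prove (7) for every *extreme* $\Gamma$-invariant state, with no condition on its marginals. Fix such a state $\Lambda$, and let $\mu$ now be its marginal on $X$.

### Step 3. A product formula

Let $b=w_g\otimes\phi$ and $c=w_{g'}\otimes\phi'$. Use Step 1 with $h=\bar gg'$, where $\bar g(t)=g(t^{-1})$. Then $b\,\Gamma^m(c)=\epsilon_m\Gamma^m(c)\,b$. We claim that
$$\Lambda(b)\Lambda(c)=\lim_n\frac1n\sum_{m=1}^n\delta_m\,\Lambda\big(b\,\Gamma^m(c)\big). \tag{8}$$

The proof is the classical argument for $G$-abelian systems. In the GNS representation, let $U$ be the canonical unitary implementing $\Gamma$, and let $P$ project onto its fixed vectors. For fixed vectors $v,v'$, put
$$F_m=\langle b\,\Gamma^m(c)v,v'\rangle=\langle bU^mcv,v'\rangle,\qquad G_m=\langle\Gamma^m(c)\,bv,v'\rangle=\langle cU^{-m}bv,v'\rangle .$$
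Both are Fourier coefficient sequences of complex measures on the circle. By (6) and dominated convergence, the sequences
$$(1-\delta_m)F_m=\eta_mG_m,\qquad(1-\delta_m)G_m=\eta_mF_m$$
have Cesàro mean zero. Also $\delta_mF_m=\delta_mG_m$. So $F_m$, $\delta_mF_m$ and $G_m$ have the same Cesàro mean. The mean ergodic theorem then gives $PbPcP=PcPbP$.

Thus the operators in $P\mathfrak BP$ commute. By extremality, $\mathfrak B$ and $U$ together act irreducibly. Since $UP=P$, the space $P\mathfrak BP$ is weakly dense in the algebra of all operators on the range of $P$. Hence $P$ has rank one. Taking $v=v'$ to be the cyclic vector gives (8).

### Step 4. Words with nonzero expectation

The measure $\phi\mapsto\Lambda(w_g\otimes\phi)$ has a density $f_g$ with respect to $\mu$, and $|f_g|\le1$. For almost every $x\in X$, the formula $\lambda_x(w_g)=f_g(x)$ defines a state of $\tilde A$. Let $\pi:X\to\mathbb R/\mathbb Z$ be the projection, and let $K_g$ be the support of $\pi_*(|f_g|\mu)$. We claim that
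$$K_g\cap K_{g'}\neq\emptyset\ \Longrightarrow\ \operatorname{supp}(\bar gg')\subset Z. \tag{9}$$

Suppose instead that $k\in\operatorname{supp}(\bar gg')$ has $\|k\varrho\|>\theta$. Take an open arc $J$ of length less than $\|k\varrho\|-\theta$ around a point of $K_g\cap K_{g'}$. There are $\phi,\phi'\in C(X)$ supported in $\pi^{-1}(J)$ such that $b=w_g\otimes\phi$ and $c=w_{g'}\otimes\phi'$ satisfy $\Lambda(b)\Lambda(c)\ne0$.

If $b\,\Gamma^m(c)\neq0$, then $\|m\varrho\|$ is at most the length of $J$. This gives $m+k\notin Z$, so $\delta_m=0$. Every term on the right of (8) therefore vanishes, a contradiction. This proves (9).

### Step 5. Counting

For $\vartheta\in\mathbb R/\mathbb Z$, let $W_\vartheta$ be the span of the $g$ with $\vartheta\in K_g$. Let $d_n(\vartheta)$ be the dimension of its subspace of elements supported in $[0,n)$. We show that
$$\limsup_n d_n(\vartheta)/n\le\theta. \tag{10}$$

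Assume $W_\vartheta\ne0$. By (9) and bilinearity, $\operatorname{supp}(\bar gg')\subset Z$ for all $g,g'\in W_\vartheta$. Let $J_+$ and $J_-$ be the sets of highest and lowest exponents of nonzero elements of $W_\vartheta$. The highest exponent of $\bar gg'$ is the highest exponent of $g'$ minus the lowest exponent of $g$. Hence $J_+-J_-\subset Z$.

Let $C_\pm$ be the closure of $J_\pm\varrho$ in $\mathbb R/\mathbb Z$. Then $C_+-C_-\subset[-\theta,\theta]$. For nonempty compact subsets of the circle, the Raikov–Kneser inequality [Kn] states that
$$|C_+-C_-|\ge\min(1,\ |C_+|+|C_-|).$$
Since $2\theta<1$, we get $|C_+|+|C_-|\le2\theta$.

Gaussian elimination gives $d_n(\vartheta)\le\#(J_\pm\cap[0,n))$ for each sign. Since $(j\varrho)$ is equidistributed and $C_\pm$ is closed, $J_\pm$ has upper density at most $|C_\pm|$ in $\mathbb N$. This proves (10).

For almost every $x$, the condition $f_g(x)\ne0$ implies $\pi(x)\in K_g$. Let $k_x$ be the density of $\lambda_x|_{B_n}$ with respect to $\tau$. By Jensen's inequality and Parseval's identity,
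$$\tau(k_x\log k_x)\le\log\tau(k_x^2)=\log\sum_{\operatorname{supp}g\subset[0,n)}|f_g(x)|^2\le d_n(\pi x)\log2 .$$
Convexity of relative entropy now gives
$$I_n(\Lambda)\le\log2\int d_n(\pi x)\,d\mu(x).$$
Since $d_n\le n$, Fatou's lemma and (10) give (7). Thus $H(\sigma)=\theta\log2$ almost surely. ∎

Combining Theorems A and B gives the following.

**Corollary.** *Let $\sigma$ be a binary shift of infinite commutant index, let $h\in[0,\frac12\log2]$, and let $\varepsilon>0$. There is a unitary $y$ in the CAR algebra with $\|y-1\|<\varepsilon$ such that $\operatorname{Ad}y\circ\sigma$ is conjugate to a binary shift of entropy $h$.*
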